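\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\LWE}{\mathsf{LWE}}
\newcommand{\Par}{\mathsf{Parity}}

\title{Hardness of Sparse PCA from Worst-Case Lattice Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

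\begin{abstract}
We study the problem of detecting a spike $x\in\RR^n$ with a fraction $\rho$ of nonzero entries from $N$ samples of $\sN(0,I_n+\beta xx^\top)$. This problem is believed to have a ``possible but hard'' regime. The evidence so far consists of lower bounds for restricted classes of algorithms and reductions from other planted problems. We show that such a regime exists if standard lattice problems are exponentially hard for quantum algorithms in the \emph{worst case}.

Our result concerns a range of parameters in which $N$ and $\rho n$ are powers of $n$ and $N<\rho n<\sqrt n$. There, detection is governed by the margin $S=\rho^2n\,e^{\beta N/(\rho n)}/N$: it is impossible if $S\to0$ and possible if $S\ge\log^2n$. We give a reduction from learning with errors which shows that detection requires time $n^{\Omega(\log n/(\log S\,\log\log n))}$ whenever $\log^2n\le S\le n^{o(1/\log\log n)}$. The same bound follows from the conjectured hardness of learning parity with noise. If noisy sparse parities are hard to detect, then every fixed polynomial runtime is ruled out up to a polynomial margin $S=n^{\varepsilon}$. The reduction produces the Gaussian model itself, up to $o(1)$ in total variation. Our bounds are at most quasipolynomial, and do not reach the conjectured subexponential runtime.
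\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Spiked Wishart Model}

In the spiked Wishart model of Johnstone \cite{J01}, we observe $N$ independent samples from $\sN(0,I_n+\beta xx^\top)$. Here $\beta>0$ is known and $x\in\RR^n$ is an unknown vector of norm close to $1$. The \emph{detection} problem is to tell this planted model from the null model, in which the samples are drawn from $\sN(0,I_n)$.

The \emph{advantage} of a test is the absolute difference between its acceptance probabilities in the two models. A test achieves \emph{strong detection} if its advantage tends to $1$, and \emph{weak detection} if its advantage does not tend to $0$. The performance of ordinary PCA is governed by the signal-to-noise ratio $\hat\lambda=\beta\sqrt{N/n}$, with a transition at $\hat\lambda=1$ \cite{BBP05}.

\subsection{Sparse PCA}

Suppose that only a fraction $\rho$ of the entries of $x$ are nonzero \cite{JL09}. Then detection can be possible far below the PCA transition, but the known polynomial-time algorithms need $\rho\lesssim\hat\lambda/\sqrt n$ \cite{AW09,DM16}. Ding, Kunisky, Wein and Bandeira \cite{DKWB} gave algorithms with runtime $\exp(\tilde O(\rho^2n/\hat\lambda^2))$ for larger $\rho$, and conjectured that this is optimal. A similar tradeoff was found independently in \cite{HSV20}. The case of few samples and a strong spike is studied in \cite{dKNS20}.

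There are two kinds of evidence that superpolynomial time is needed. The first is the failure of particular methods, such as low-degree polynomials \cite{DKWB} and sum-of-squares relaxations \cite{MW15,HKPRSS17,PR22}. Passing from these results to all algorithms requires a conjecture, and general forms of the low-degree conjecture have counterexamples \cite{BHJK25}. The second is a line of reductions from planted clique \cite{BR13,WBS16,GMZ17,BBH18,BB19}. These apply to all algorithms, but their starting point is another conjectured statistical-computational gap. Planted problems are by now closely tied to each other \cite{HS24,NW26}, yet planted clique is not known to be hard under any worst-case assumption. See \cite{Wein25} for a survey.

This leaves a basic question. Does the existence of a hard regime for sparse PCA follow from an assumption about worst-case computation?

\subsection{Our Contributions}

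We show that it does. Our results concern a range of parameters with $N<\rho n<\sqrt n$, specified in Definition~\ref{def:adm}. They are stated in terms of
\begin{equation}\label{eq:theta-S}
\theta=\frac{\beta N}{\rho n}\qquad\text{and}\qquad S=\frac{\rho^2n\,e^{\theta}}{N}.
\end{equation}
The quantity $\theta$ is the signal energy carried by one nonzero coordinate of $x$. We call $S$ the \emph{margin}.
\begin{itemize}
\item \textbf{Statistical threshold.} Weak detection is impossible if $S\to0$. Strong detection is possible if $S\ge\log^2n$.
\item \textbf{Hardness from worst-case problems.} Suppose that approximating the shortest vector problem within polynomial factors takes exponential time, in the worst case, for quantum algorithms. Then weak detection takes time $n^{\Omega(\log n/(\log S\,\log\log n))}$ for $\log^2n\le S\le n^{o(1/\log\log n)}$. This is superpolynomial throughout the range, and equals $n^{(\log n)^{1-o(1)}}$ when $S$ is polylogarithmic.
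\item \textbf{Hardness from sparse parity.} Suppose that noisy parities of $w$ out of $L$ variables take time $L^{\Omega(w)}$ to detect. Then for every $C$ there is an $\varepsilon>0$ such that time $n^C$ does not suffice for $S\le n^{\varepsilon}$.
\end{itemize}
To our knowledge, this is the first reduction from a worst-case problem that yields a possible but hard regime for the Gaussian spiked covariance model. The noise is exactly Gaussian, the spike has the sparse Rademacher prior used in \cite{DKWB}, and $n$, $N$ and $\rho n$ are polynomially related.

\begin{remark}[What is not proved]
We do not establish the tradeoff conjectured in \cite{DKWB}. For our parameters it predicts a runtime of $\exp(N^{1-o(1)})$, whereas our lower bounds are at most quasipolynomial. The region we prove hard is a strip above the statistical threshold. Its width is a factor $S$ in the ambient dimension $n$, but only a factor close to $1$ in $\beta$. We treat detection, in a regime where no individual coordinate of the support can be identified. The Wigner model and the case $N=\Theta(n)$ are not covered.
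\end{remark}

The proof starts by transposing the data, as in \cite{dKNS20}. Each of the $n$ coordinates becomes a point in $\RR^N$, and a fraction $\rho$ of the points are shifted by about $\pm\sqrt\theta$ in a hidden direction $u$. The resulting change in density has its Hermite expansion concentrated near degree $\theta=\Theta(\log n)$. Its part of much lower degree is too weak to be seen in $n$ points.

A noisy parity of $w$ hidden variables lets us perturb the Gaussian density by a function of $w$ hidden coordinates. The main restriction is that the function must have mean zero in each coordinate separately. Let $u$ be the normalized sum of the $w$ coordinate directions. A Hermite polynomial of degree $d$ in the direction $u$ nearly meets the restriction: the offending terms carry a fraction at most $we^{-d/w}$ of its squared norm.

The error caused by removing these terms is large, and an observer who knew the $w$ coordinates would notice it. We arrange for the error to have conditional mean zero given the component along $u$, and then rotate the data at random. To see the error, an observer must now find another hidden direction in $\RR^N$. The error is weaker than the signal by a factor of about $e^{\theta/w}$, so it can lie below the statistical threshold while the signal lies above it.

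We use several known tools. Turning bits into Gaussians by rejection goes back to \cite{MaWu15,BBH18}, and random rotations appear in reductions to sparse PCA in \cite{BB19}. Bounding correlations between hidden-direction models through Hermite expansions follows \cite{DKS17}. The statistical threshold is a hidden-direction version of the detection boundary for sparse normal mixtures \cite{Ing97,DJ04}.

\subsection{Background on Learning with Errors}

Let $q$ be a prime and $\chi$ a symmetric distribution on $\ZZ_q$. In the problem $\LWE(m,q,\chi)$, an algorithm may request independent samples $(a,b)$ with $a$ uniform in $\ZZ_q^m$. It must decide between two cases. In the first, $b$ is uniform and independent of $a$. In the second, $b=\la a,s\ra+e$, where the secret $s$ is uniform and common to all samples, and $e\sim\chi$. We define the \emph{bias} of $\chi$ as $\eta=\EE\cos(2\pi e/q)$. The case $q=2$ is learning parity with noise (LPN).

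Let $q_m$ be the smallest prime exceeding $m^2$, so that $q_m\le2m^2$. Let $\chi_m$ be the law of a centered Gaussian with standard deviation $q_m/(m\sqrt{2\pi})$, rounded to an integer and reduced modulo $q_m$. Its bias tends to $1$.

\begin{theorem}[Regev \cite{Reg09}]\label{thm:regev}
Suppose $\LWE(m,q_m,\chi_m)$ can be solved with advantage $1/T$ in time $T=2^{o(m)}$. Then a quantum algorithm with runtime $\mathrm{poly}(T,m)$ approximates the problems $\mathrm{GapSVP}$ and $\mathrm{SIVP}$ within a factor $\tilde O(m^2)$ on every lattice of dimension $m$.
\end{theorem}

\noindent Regev states his reduction for polynomial $T$. It is applied to larger $T$, as here, in \cite{BBTV25}. The best known algorithms for these lattice problems take time $2^{\Theta(m)}$. If exponential time is necessary, then Theorem~\ref{thm:regev} implies the following hypothesis, which is all that we use.

\begin{hypothesis}\label{hyp:lwe}
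There is a $\kappa>0$ such that, for all large $m$, no algorithm with runtime $2^{\kappa m}$ has advantage $2^{-\kappa m}$ for $\LWE(m,q_m,\chi_m)$.
\end{hypothesis}

Lattice assumptions have been used for other statistical problems. The closest results concern mixtures of Gaussians \cite{BRST21,GVV22}. The hard mixtures there have a growing number of components, each very thin in the hidden direction. Noisy tensor completion is treated in \cite{BBTV25}. Our passage from LWE to sparse parity adapts the ``lossy matrix'' argument that was developed for short and sparse secrets \cite{GKPV10,BLPRS13,Mic18,GVV22}. The new step is the one from sparse parity to sparse PCA.

\paragraph{Organization.}
Section~\ref{sec:main} states the results and the reductions. Section~\ref{sec:pca} analyzes the reduction from sparse parity to sparse PCA. Section~\ref{sec:lwe} gives the reduction from LWE and deduces the lower bounds. Section~\ref{sec:stat} locates the statistical threshold.

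\paragraph{Notation.}
Limits are taken as $n\to\infty$, logarithms are natural, and $\tilde O$ hides powers of $\log n$. Densities on $\RR^D$, and the norm $\|\cdot\|$ of a function on $\RR^D$, are taken with respect to the standard Gaussian measure. The Hermite polynomials $H_d$ are defined by $e^{zt-z^2/2}=\sum_dH_d(t)z^d/d!$, so that $\|H_d\|^2=d!$.

Algorithms may be randomized and non-uniform. As is customary, we describe them in real arithmetic. Working to polynomially many bits changes the laws of the rounded outputs by $o(1)$; compare \cite{MaWu15}.

\section{Main Results}\label{sec:main}

\subsection{The Wishart Model}

\begin{definition}[Sparse Wishart model]\label{def:model}
Let $n,N\ge1$, $\rho\in(0,1)$ and $\beta>0$.
\begin{itemize}
\item Under $\PP_n$, the entries of $x\in\RR^n$ are independent. Each equals $1/\sqrt{\rho n}$ or $-1/\sqrt{\rho n}$ with probability $\rho/2$ each, and $0$ otherwise. Given $x$, we observe $N$ independent samples from $\sN(0,I_n+\beta xx^\top)$.
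\item Under $\QQ_n$, we observe $N$ independent samples from $\sN(0,I_n)$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:adm}
Fix a constant $c\in(0,1/6)$. A sequence of parameters is \emph{admissible} if, with $\theta$ as in \eqref{eq:theta-S},
\[
n^c\le N\le n,\qquad \rho\le n^{-1/2-c},\qquad c\log n\le\theta\le\tfrac16\log n .
\]
\end{definition}

\noindent Implicit constants below may depend on $c$. As an example, take $N=\lfloor n^{\nu}\rfloor$ and $\rho n=n^{1/2-a}$, where $\nu,a>0$ and $\nu+2a<1/6$. Then $S=1$ when $\theta=(\nu+2a)\log n+o(1)$, and all nearby values of $\theta$ are admissible for small $c$. For admissible parameters, $\hat\lambda^2=\rho^2n\theta^2/N$ tends to $0$, and the exponent $\rho^2n/\hat\lambda^2$ of \cite{DKWB} equals $N/\theta^2$.

\begin{theorem}[Statistical threshold]\label{thm:stat}
Suppose the parameters are admissible.
\begin{itemize}
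\item[(a)] If $S\to0$, then $\TV(\PP_n,\QQ_n)\to0$.
\item[(b)] If $S\ge\log^2n$, then strong detection is possible in time $\exp(O(N\log n))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Hardness from lattice problems]\label{thm:main}
Assume Hypothesis~\ref{hyp:lwe}. There is a $\kappa'>0$ such that the following holds. If the parameters are admissible and $\log^2n\le S\le n^{o(1/\log\log n)}$, then no algorithm with runtime
\begin{equation}\label{eq:time}
\exp\left(\frac{\kappa'\log^2n}{\log S\,\log\log n}\right)
\end{equation}
achieves weak detection. In particular, no polynomial-time algorithm does.
\end{theorem}

\begin{remark}[Other assumptions]\label{rem:other}
The same bound holds if, instead of Hypothesis~\ref{hyp:lwe}, LPN with some constant noise rate has no algorithm with runtime $T=2^{\kappa m/\log m}$ and advantage $1/T$. This would match the algorithm of \cite{BKW03}. For polylogarithmic $S$, a superpolynomial lower bound already follows from hardness $T=2^{m^\alpha}$ of either problem, for any fixed $\alpha>1/2$.
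\end{remark}

\begin{remark}[Gaussian mixtures]
By Lemma~\ref{lem:transpose} below, the data can also be read as $n$ samples in $\RR^N$ from a mixture of three Gaussians with identity covariance. So Theorem~\ref{thm:main} also gives a statistical-computational gap for distinguishing such a mixture from a single Gaussian.
\end{remark}

\subsection{The Reductions}

Both reductions involve the following problem.

\begin{definition}[Noisy sparse parity]
In $\Par(w,L,\delta)$ we observe independent arrays $\xi\in\{\pm1\}^{w\times L}$.
\begin{itemize}
\item In the null case, the arrays are uniform.
\item In the planted case, hidden indices $\sigma_1,\dots,\sigma_w\in[L]$ are drawn uniformly, once for all arrays. Each array then has probability mass function $2^{-wL}\bigl(1+\delta\prod_{i=1}^w\xi_{i,\sigma_i}\bigr)$.
\end{itemize}
\end{definition}

\noindent This is the usual noisy sparse parity problem with one relevant variable in each row. The label has been absorbed by multiplying the first row by it. The best known algorithms take time $L^{\Theta(w)}$ \cite{Val15}.

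Algorithm~\ref{alg:red} converts such arrays into a sample from the Wishart model. It uses nonnegative weights $\alpha_\nu$ and functions $h_{\nu,i}:\RR\to[-1,1]$ of Gaussian mean zero. These depend on a number $B$ and are constructed in Lemma~\ref{lem:Phi}.

\begin{algorithm}[ht]
\caption{From noisy sparse parity to the sparse Wishart model}\label{alg:red}
\KwIn{arrays $\xi^{(1)},\dots,\xi^{(n)}\in\{\pm1\}^{w\times L}$ with $L=\lfloor N/w\rfloor$; parameters $N,\rho,\beta,\delta$}
Draw $v\sim\sN(0,I_N)$ and set $B=\sqrt{\theta/N}\,\|v\|_2$\;
If $|B^2-\theta|>1$, return a sample from $\QQ_n$\;
Compute the weights $\alpha_\nu$ and the functions $h_{\nu,i}$\;
\For{$j=1$ \KwTo $n$}{
Choose the index $\nu$ with probability $\rho\alpha_\nu/\delta$ and set $h_i=h_{\nu,i}$ for all $i$; with the remaining probability, set $h_i=0$ for all $i$\;
For each $(i,\ell)$, independently draw $z_{i,\ell}$ from the density $1+\xi^{(j)}_{i,\ell}h_i$\;
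Form $z^{(j)}\in\RR^N$ from the $z_{i,\ell}$ and $N-wL$ further standard Gaussians\;
}
Draw a Haar-distributed $N\times N$ orthogonal matrix $O$\;
\KwOut{the $N$ columns of the $n\times N$ matrix with rows $Oz^{(1)},\dots,Oz^{(n)}$}
\end{algorithm}

\begin{theorem}[Sparse parity to sparse PCA]\label{thm:red}
Fix $\varepsilon_0\in(0,1/4]$ with $\varepsilon_0\log(e/\varepsilon_0)\le c$. Suppose the parameters are admissible, $w\ge2$, $n^{-c/2}\le\delta\le1$, and
\begin{equation}\label{eq:w}
w\log(2w)\le\varepsilon_0\log n,\qquad w^3Se^{-\theta/w}\to0 .
\end{equation}
Then, for large $n$, Algorithm~\ref{alg:red} runs in time $n^{O(1)}$, with an absolute constant in the exponent. In the null case its output has law $\QQ_n$. In the planted case the law of its output is within $o(1)$ of $\PP_n$ in total variation.
\end{theorem}

\begin{theorem}[LWE to sparse parity]\label{thm:lwe}
Let $q$ be prime, and let $\chi$ be symmetric and efficiently samplable, with bias $\eta>0$. Let $w\ge2$ and $L^w\ge q^{2(m+w)}$. Put $\delta=\eta^{w+1}$ if $q=2$, and $\delta=2^{1-w}\eta^{w+1}$ otherwise. Suppose an algorithm with runtime $T$ has advantage $\gamma$ for $\Par(w,L,\delta)$ with $n$ arrays. Then an algorithm with runtime $T+\mathrm{poly}(n,w,L,m,\log q)$ has advantage at least $(\gamma-2q^{-m/2})/(2n+1)$ for $\LWE(m,q,\chi)$.
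\end{theorem}

Starting directly from sparse parity gives a wider margin.

\begin{theorem}[Hardness from sparse parity]\label{thm:parity}
Suppose there are constants $\kappa,\delta>0$ such that, for every large fixed $w$, all algorithms with runtime $L^{\kappa w}$ have advantage $o(1)$ for $\Par(w,L,\delta)$ as $L\to\infty$. Then for every $C$ there is an $\varepsilon>0$ such that, for admissible parameters with $S\le n^\varepsilon$, no algorithm with runtime $n^C$ achieves weak detection.
\end{theorem}

\section{Proofs for the Reduction to Sparse PCA}\label{sec:pca}

\subsection{The Transposed Model}

For $B>0$ define
\begin{equation}\label{eq:f}
f_B(t)=e^{-B^2/2}\cosh(Bt)-1=\sum_{d\ge2\text{ even}}\frac{B^d}{d!}H_d(t).
\end{equation}

\begin{lemma}\label{lem:transpose}
Arrange the samples as the columns of an $n\times N$ matrix. Under $\PP_n$ this matrix can be generated as follows. Draw $B$ as in Algorithm~\ref{alg:red}, and independently a uniform unit vector $u\in\RR^N$. Then draw the rows independently from the density $1+\rho f_B(\la u,z\ra)$. Moreover, $\Pr[|B^2-\theta|>1]\le2\theta^2/N$.
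\end{lemma}

\begin{proof}
The matrix has the law of $\sqrt\beta\,xv^\top+G$, where $v\sim\sN(0,I_N)$ and $G$ has independent standard Gaussian entries. Put $u=v/\|v\|_2$, which is independent of $\|v\|_2$. Given $v$, the rows are independent. Each is a standard Gaussian vector, shifted by $Bu$ or $-Bu$ with probability $\rho/2$ each. This mixture has the stated density. The last claim is Chebyshev's inequality.
\end{proof}

For admissible parameters $2\theta^2/N\to0$. In the rest of this section we work under the assumptions of Theorem~\ref{thm:red} and fix $B$ with $|B^2-\theta|\le1$. All estimates are uniform in $B$. Note that \eqref{eq:w} gives $4^w=n^{o(1)}$.

\subsection{A Function of the Hidden Coordinates}

For $z\in\RR^w$ write $t=t(z)=(z_1+\dots+z_w)/\sqrt w$. We regard a function of one variable as a function on $\RR^w$ by composing it with $t(z)$. This preserves its norm. We use two orthogonal projections on $L^2(\RR^w)$. The first is the conditional expectation $\EE_t$ given $t$. The second is
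\[
\Pi=\prod_{i=1}^w(I-\EE_i),
\]
where $\EE_i$ averages over $z_i$. Thus $\Pi$ retains the product $\prod_iH_{d_i}(z_i)$ if all $d_i\ge1$, and annihilates it otherwise.

Let $p_d$ be the probability that $d$ balls, thrown independently and uniformly into $w$ bins, leave no bin empty. By a union bound,
\begin{equation}\label{eq:pd}
1-p_d\le w(1-1/w)^d,\qquad\text{and so}\qquad p_d\ge\tfrac12\ \text{ for }d\ge d_0:=w\log(2w).
\end{equation}

\begin{lemma}\label{lem:top}
The functions $\Pi H_d$ are mutually orthogonal. They satisfy $\|\Pi H_d\|^2=p_d\,d!$ and $\EE_t\Pi H_d=p_dH_d$.
\end{lemma}

\begin{proof}
The generating function gives
\[
H_d(t(z))=\sum_{d_1+\dots+d_w=d}\frac{d!}{d_1!\cdots d_w!}\,w^{-d/2}\prod_iH_{d_i}(z_i).
\]
The terms are orthogonal. The squared norm of a term is $d!$ times the multinomial probability of $(d_1,\dots,d_w)$, which gives the norm of $\Pi H_d$. Terms of different total degree are orthogonal as well. Hence $\la\Pi H_d,\Pi H_{d'}\ra=\la\Pi H_d,H_{d'}\ra$ equals $p_d\,d!$ if $d'=d$ and $0$ otherwise. This proves the remaining claims.
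\end{proof}

To compensate for the factor $p_d$, define
\[
g(t)=\sum_{d\ge d_0\text{ even}}\frac{B^d}{p_d\,d!}H_d(t).
\]
The function $g$ is unbounded, so we first replace it by a trigonometric polynomial. Let $\tau=\sqrt{2\log n}$.

\begin{lemma}[Trigonometric approximation]\label{lem:trig}
There is a function $\psi(t)=\sum_{k=0}^na_k\cos(\pi kt/\tau)$, whose coefficients can be computed in polynomial time, with
\[
\sum_{k=1}^n|a_k|=\tilde O(\sqrt n)\qquad\text{and}\qquad\|g-\psi\|=\tilde O(1).
\]
\end{lemma}

\begin{proof}
Put $r=B+1/B$. For large $n$ we have $r^2\le\frac16\log n+4$, and so $2r\le\tau$. The function $r\mapsto r\tau-r^2/2$ is increasing on $[0,\tau]$. Therefore
\[
e^{r\tau-r^2/2}\le n^{1/\sqrt3-1/12+o(1)}\le\sqrt n .
\]
For real $t$ let $t_*=\max(|t|,\tau)$. If $z=re^{i\phi}$, then
\[
\mathrm{Re}\,(zt-z^2/2)\le rt_*|\cos\phi|-r^2\cos^2\phi+r^2/2\le rt_*-r^2/2 .
\]
The second inequality holds because $t_*\ge2r$ makes the middle expression increasing in $|\cos\phi|$. Cauchy's estimate for the generating function now gives
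\[
\frac{|H_d(t)|}{d!}\le r^{-d}\sqrt n\,e^{r(t_*-\tau)} .
\]
We sum over $d$, using \eqref{eq:pd}, the identity $\sum_{d\ge0}(B/r)^d=B^2+1$, and $H_d'=dH_{d-1}$. With $\Lambda=2(B^2+1)\sqrt n$, this yields
\begin{equation}\label{eq:gbound}
|g(t)|\le\Lambda e^{r(t_*-\tau)}\ \text{ for all }t,\qquad |g'(t)|\le B\Lambda\ \text{ for }|t|\le\tau .
\end{equation}

Let $\tilde g$ be the $2\tau$-periodic function that agrees with $g$ on $[-\tau,\tau]$. Since $g$ is even, $\tilde g$ is even and $B\Lambda$-Lipschitz. It is also bounded by $\Lambda$. By \eqref{eq:gbound} and $\tau\ge2r$,
\[
\|g-\tilde g\|^2\le\frac{8\Lambda^2}{\sqrt{2\pi}}\int_0^\infty e^{2ry-(\tau+y)^2/2}\,dy\le4\Lambda^2e^{-\tau^2/2}=\frac{4\Lambda^2}{n}=\tilde O(1).
\]

Expand $\tilde g(t)=\sum_{k\ge0}a_k\cos(\pi kt/\tau)$. Parseval's identity for $\tilde g'$ gives $\sum_kk^2a_k^2\le(\tau B\Lambda)^2=\tilde O(n)$. By Cauchy--Schwarz,
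\[
\sum_{k\ge1}|a_k|=\tilde O(\sqrt n)\qquad\text{and}\qquad\sum_{k>n}|a_k|=\tilde O(1).
\]
So the partial sum $\psi$ has the stated properties.

On $[-\tau,\tau]$, the first $O(\log^2n)$ terms of the series for $g$ determine it to any fixed inverse-polynomial accuracy. The $a_k$ can thus be found by numerical integration, and errors of size $n^{-2}$ do not affect the bounds.
\end{proof}

The perturbation that the algorithm produces is $\Phi=\Pi\psi$. It is invariant under permutations of the $w$ coordinates. We split it as
\[
\Phi=\bar\Phi+R,\qquad\bar\Phi=\EE_t\Phi .
\]

\begin{lemma}\label{lem:Phi}
In polynomial time one can compute a representation
\[
\Phi(z)=\sum_\nu\alpha_\nu\prod_{i=1}^wh_{\nu,i}(z_i),\qquad\alpha_\nu\ge0,\quad|h_{\nu,i}|\le1,\quad\EE h_{\nu,i}=0,
\]
with at most $2^wn$ terms. Moreover, for large $n$:
\begin{itemize}
\item[(a)] $\rho\sum_\nu\alpha_\nu\le\delta/2$;
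\item[(b)] $\rho^2n\,\|\bar\Phi-f_B\|^2=o(1)$;
\item[(c)] $w^2\rho^2n\,\|R\|^2=o(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
The projection $\Pi$ annihilates constants. For $k\ge1$ and $\omega=\pi k/(\tau\sqrt w)$,
\[
\Pi\cos(\pi kt/\tau)=\mathrm{Re}\prod_{i=1}^w\Bigl(\bigl(\cos\omega z_i-e^{-\omega^2/2}\bigr)+\sqrt{-1}\,\sin\omega z_i\Bigr).
\]
The right side is a signed sum of at most $2^w$ products of real functions. Each factor has mean zero and is bounded by $2$. Divide each factor by $2$, and absorb all signs into the first factor. This gives the representation, with $\sum_\nu\alpha_\nu\le4^w\sum_{k\ge1}|a_k|\le n^{1/2+o(1)}$. Part (a) follows from $\rho\le n^{-1/2-c}$ and $\delta\ge n^{-c/2}$.

For (b), Lemma~\ref{lem:top} shows that $\EE_t\Pi g$ is the part of the series \eqref{eq:f} with $d\ge d_0$. Let $D=\varepsilon_0\log n$, so that $d_0\le D$. As $B^2\le\log n$, the omitted part has squared norm at most
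\[
\sum_{d\le D}\frac{(\log n)^d}{d!}\le\varepsilon_0^{-D}\sum_{d\ge0}\frac{D^d}{d!}=(e/\varepsilon_0)^D\le n^c .
\]
Projections do not increase norms, so $\|\bar\Phi-f_B\|\le\|\psi-g\|+n^{c/2}$. Since $\rho^2n\le n^{-2c}$, part (b) follows.

For (c), Lemma~\ref{lem:top} and \eqref{eq:pd} give
\[
\|(I-\EE_t)\Pi g\|^2=\sum_{d\ge d_0\text{ even}}\frac{B^{2d}}{d!}\cdot\frac{1-p_d}{p_d}\le2w\,e^{B^2(1-1/w)}\le2e\,w\,e^{\theta(1-1/w)} .
\]
Hence $\|R\|^2\le4e\,w\,e^{\theta(1-1/w)}+\tilde O(1)$. By the definition of $S$,
\[
\frac{w^2\rho^2n\,\|R\|^2}{N}\le4e\,w^3Se^{-\theta/w}+o(1),
\]
and this tends to $0$ by \eqref{eq:w}.
\end{proof}

In particular $|\rho\Phi|\le1/2$, and therefore $|\rho\bar\Phi|\le1/2$.

\subsection{Hiding the Remainder}

Let $U$ be a uniformly random $N\times w$ matrix with orthonormal columns, and put $u=U\one/\sqrt w$. Then $t(U^\top z)=\la u,z\ra$. For a given $u$ we compare three laws for $n$ points in $\RR^N$.
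\begin{itemize}
\item Under $P_u$, we draw $U$ conditionally on $u$, and then $n$ independent points from $1+\rho\Phi(U^\top z)$.
\item Under $\bar P_u$, the points are independent with density $1+\rho\bar\Phi(\la u,z\ra)$.
\item Under $P^*_u$, the points are independent with density $1+\rho f_B(\la u,z\ra)$.
\end{itemize}
We will use the inequality $2\TV(P,P')\le\chi^2(P\,\|\,P')^{1/2}$.

\begin{lemma}\label{lem:hide}
Uniformly in $u$, we have $\TV(P_u,P_u^*)\to0$.
\end{lemma}

\begin{proof}
Since $1+\rho\bar\Phi\ge1/2$, Lemma~\ref{lem:Phi}(b) gives
\[
1+\chi^2(P_u^*\,\|\,\bar P_u)\le\bigl(1+2\rho^2\|f_B-\bar\Phi\|^2\bigr)^n\to1 .
\]
It remains to compare $P_u$ with $\bar P_u$.

Let the columns of $W\in\RR^{w\times(w-1)}$ be an orthonormal basis of $\one^\perp$. Given $u$, the matrix $V=UW$ is a uniformly random orthonormal frame in $u^\perp$. We have
\[
U^\top z=t\,\one/\sqrt w+W\zeta,\qquad\text{where }t=\la u,z\ra\text{ and }\zeta=V^\top z .
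\]
Write $R_t(\zeta)=R(t\,\one/\sqrt w+W\zeta)$. For each $t$, the function $R_t$ has mean zero. It is also orthogonal to linear functions. Indeed, $R$ is invariant under permutations of the coordinates, so the vector $\EE[R_t(\zeta)W\zeta]\in\one^\perp$ is fixed by all permutations and must vanish.

Given $V$, the likelihood ratio of one point with respect to $1+\rho\bar\Phi$ is $1+\rho R_t(V^\top z)/(1+\rho\bar\Phi(t))$. Let $V'$ be an independent copy of $V$, and let $z\sim\sN(0,I_N)$. The terms linear in $R$ have mean zero, so
\[
1+\chi^2(P_u\,\|\,\bar P_u)=\EE_{V,V'}\left(1+\rho^2\,\EE_z\frac{R_t(V^\top z)\,R_t(V'^\top z)}{1+\rho\bar\Phi(t)}\right)^n .
\]
The quantity in parentheses is the mean of a product of two likelihood ratios, so it is nonnegative. The pair $(V^\top z,V'^\top z)$ is independent of $t$ and has cross-covariance $M=V^\top V'$. Applying Lemma~\ref{lem:corr} for each $t$ gives
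\[
1+\chi^2(P_u\,\|\,\bar P_u)\le\EE\exp\bigl(2\rho^2n\|R\|^2\,\|M\|_F^2\bigr).
\]

Each of the $(w-1)^2$ entries of $M$ is distributed as one coordinate of a uniform unit vector in $\RR^{N-1}$. By convexity of the exponential and Lemma~\ref{lem:sphere}, the last expression is at most
\[
\EE\exp\bigl(2w^2\rho^2n\|R\|^2M_{11}^2\bigr)\le\left(1-\frac{4w^2\rho^2n\|R\|^2}{N-1}\right)^{-1/2}.
\]
This tends to $1$ by Lemma~\ref{lem:Phi}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
By Lemma~\ref{lem:Phi}(a), the probabilities used to choose $\nu$ sum to at most $1/2$. Each function $1\pm h_i$ is a density bounded by $2$, and can be sampled by rejection. So the algorithm is well defined and runs in polynomial time.

In the null case, the signs $\xi^{(j)}_{i,\ell}$ are independent and uniform. Whichever functions are chosen, the $z_{i,\ell}$ are then independent standard Gaussians. Hence the output has law $\QQ_n$.

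In the planted case, fix the hidden indices $\sigma$ and a value of $B$ with $|B^2-\theta|\le1$. Given the functions $h_i$, the vector $z^{(j)}$ has density
\[
\EE_\xi\prod_{i,\ell}\bigl(1+\xi_{i,\ell}h_i(z_{i,\ell})\bigr)=1+\delta\prod_{i=1}^wh_i(z_{i,\sigma_i}).
\]
Averaging over $\nu$ gives the density $1+\rho\Phi(z_{1,\sigma_1},\dots,z_{w,\sigma_w})$, independently for each $j$.

The images under $O$ of the $w$ hidden coordinate vectors form a uniformly random frame $U$. So the rows of the output have law $\EE_uP_u$. By Lemma~\ref{lem:transpose}, the rows under $\PP_n$ have law $\EE_uP^*_u$ given $B$, and $B$ has the same law in both experiments. The theorem follows from Lemma~\ref{lem:hide}, since the event $|B^2-\theta|>1$ has probability $o(1)$.
\end{proof}

\begin{remark}
The factor $e^{\theta/w}$ is a limitation of this approach. Averaging out one hidden coordinate makes our output exactly Gaussian. In the true planted model it leaves a signal of energy $\theta(1-1/w)$, and that signal has to stay below the statistical threshold.
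\end{remark}

\section{Proofs for the Computational Lower Bounds}\label{sec:lwe}

\subsection{From Learning with Errors to Sparse Parity}

\begin{proof}[Proof of Theorem~\ref{thm:lwe}]
We first work over $\ZZ_q$. Consider five laws for $n$ pairs $(X,y)$, with $X\in\ZZ_q^{w\times L}$ and $y\in\ZZ_q$.

The following variables are drawn once and shared by all pairs: independent uniform vectors $A_{i,\ell}\in\ZZ_q^{m+w}$, a uniform $s\in\ZZ_q^{m+w}$, and uniform indices $\sigma_1,\dots,\sigma_w\in[L]$. Each pair has its own uniform $a\in\ZZ_q^{m+w}$ and its own independent errors $e,e_{i,\ell}\sim\chi$.
\begin{itemize}
\item[$\mathcal D_0$:] $X$ and $y$ are independent and uniform.
\item[$\mathcal D_1$:] $X_{i,\ell}=\la A_{i,\ell},a\ra+e_{i,\ell}$, and $y$ is uniform.
\item[$\mathcal D_2$:] $X$ is as in $\mathcal D_1$, and $y=\la s,a\ra+e$.
\item[$\mathcal D_3$:] $X$ is as in $\mathcal D_1$, and $y=\la\sum_iA_{i,\sigma_i},a\ra+e$.
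\item[$\mathcal D_4$:] $X$ is uniform, and $y=\sum_iX_{i,\sigma_i}+E$, where $E$ is independent of $X$ and is a sum of $w+1$ independent errors.
\end{itemize}
Let $\gamma_0$ be the largest advantage for $\LWE(m,q,\chi)$ attainable within the runtime claimed in the theorem. The same bound holds in dimension $m+w$, since one can append $w$ known coordinates to the secret. We bound the advantage between consecutive laws of any test with runtime $T+\mathrm{poly}(n,w,L,\log q)$.

\paragraph{From $\mathcal D_0$ to $\mathcal D_1$.}
Each array $X$ in $\mathcal D_1$ consists of the labels of $wL$ LWE samples, with vectors $A_{i,\ell}$ and secret $a$. Replace the arrays by uniform ones, one at a time. In each step the challenge supplies the $A_{i,\ell}$ and one array, and the others can be simulated. The total advantage is at most $n\gamma_0$.

\paragraph{From $\mathcal D_1$ to $\mathcal D_2$.}
The $n$ pairs $(a,y)$ form an LWE challenge with secret $s$, and the arrays can be generated from the vectors $a$. The advantage is at most $\gamma_0$.

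\paragraph{From $\mathcal D_2$ to $\mathcal D_3$.}
For $\sigma\ne\sigma'$, the difference $\sum_iA_{i,\sigma_i}-\sum_iA_{i,\sigma'_i}$ is uniform. By the leftover hash lemma \cite{HILL99}, the total variation distance between $(A,\sum_iA_{i,\sigma_i})$ and $(A,s)$ is at most $(q^{m+w}/L^w)^{1/2}\le q^{-m/2}$.

\paragraph{From $\mathcal D_3$ to $\mathcal D_4$.}
Fix $\sigma$. The vectors $A_{i,\sigma_i}$ are linearly independent except with probability at most $q^{-m}$. On that event, an invertible change of basis lets us assume that they are the first $w$ standard basis vectors. The other $A_{i,\ell}$ and the vectors $a$ remain independent and uniform.

Split each vector into its first $w$ and last $m$ coordinates, as in $a=(a',a'')$. Then
\[
X_{i,\sigma_i}=a'_i+e_{i,\sigma_i},\qquad y=\sum_ia'_i+e,
\]
and for $\ell\ne\sigma_i$,
\[
X_{i,\ell}=\la A'_{i,\ell},a'\ra+\bigl[\la A''_{i,\ell},a''\ra+e_{i,\ell}\bigr].
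\]
The bracketed terms are LWE labels with secret $a''$, and $a''$ appears nowhere else. As in the first step, we replace them by uniform values at a total cost of $n\gamma_0$. Now $X$ is uniform, and $y-\sum_iX_{i,\sigma_i}=e-\sum_ie_{i,\sigma_i}$ is independent of $X$. Since $\chi$ is symmetric, this is $\mathcal D_4$.

\paragraph{Passing to signs.}
Given $(X,y)$, subtract $y$ from every entry of the first row of $X$, and call the result $X'$. Draw independent signs $\xi_{i,\ell}$ with means $\cos(2\pi X'_{i,\ell}/q)$. Under $\mathcal D_0$ the array $\xi$ is uniform.

Under $\mathcal D_4$, the array $X'$ is uniform subject to $\sum_iX'_{i,\sigma_i}=-E$. So every nonempty product of entries of $\xi$ has mean zero, except for $\prod_i\xi_{i,\sigma_i}$. If $q=2$, that product has mean $\eta^{w+1}$. If $q$ is odd, write each cosine as the average of two characters. Only the two terms in which all $w$ characters agree have nonzero mean, and they contribute $2^{1-w}\eta^{w+1}$ in total. In both cases $\xi$ has the planted law of $\Par(w,L,\delta)$.

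The given algorithm therefore has advantage $\gamma$ between $\mathcal D_0$ and $\mathcal D_4$. Adding the four bounds gives $\gamma\le(2n+1)\gamma_0+2q^{-m/2}$.
\end{proof}

\subsection{The Lower Bounds for Sparse PCA}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon_0$ be as in Theorem~\ref{thm:red}, and choose
\[
w=\left\lfloor\frac{\varepsilon_0\theta}{\log S}\right\rfloor,\qquad L=\left\lfloor\frac Nw\right\rfloor,\qquad m=\left\lfloor\frac{c\,w\log n}{40\log\log n}\right\rfloor .
\]
The upper bound on $S$ gives $w/\log\log n\to\infty$. Hence $m/\log n\to\infty$ and
\[
m=\Theta\left(\frac{\log^2n}{\log S\,\log\log n}\right).
\]
The lower bound on $S$ gives $w\le\varepsilon_0\log n/(12\log\log n)$, which implies the first condition in \eqref{eq:w}. Since $\varepsilon_0\le1/4$, we have $e^{\theta/w}\ge S^4$. So $w^3Se^{-\theta/w}\le(w/S)^3\to0$, which is the second condition.

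Take $q=q_m$ and $\chi=\chi_m$. The value of $\delta$ in Theorem~\ref{thm:lwe} is then $e^{-O(w)}=n^{-o(1)}$. For large $n$ we have $w\le m\le\log^2n$, $\log q\le5\log\log n$ and $L\ge n^{c/2}$. Therefore
\[
2(m+w)\log q\le20\,m\log\log n\le\tfrac c2\,w\log n\le w\log L .
\]
So Theorems~\ref{thm:red} and~\ref{thm:lwe} both apply.

Suppose a test with runtime $T$ has advantage at least some $\gamma>0$ for infinitely many $n$. For those $n$, the two theorems give an algorithm for $\LWE(m,q_m,\chi_m)$ with runtime $T+n^{O(1)}$ and advantage $\Omega(\gamma/n)$. Recall that $n=2^{o(m)}$. If $T$ is at most \eqref{eq:time} and $\kappa'$ is small enough, this contradicts Hypothesis~\ref{hyp:lwe}.
\end{proof}

For Remark~\ref{rem:other}, run the same proof with $q=2$ and $m=\lfloor cw\log n/40\rfloor$. Then $m/\log m$ has the same order as the exponent in \eqref{eq:time}. If $S$ is polylogarithmic, both choices of $m$ equal $(\log n)^{2-o(1)}$, so $2^{m^\alpha}$ is superpolynomial in $n$ for every $\alpha>1/2$.

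\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $n^{C_0}$ bound the runtime of Algorithm~\ref{alg:red}. Fix a large $w$ with $\kappa cw>2\max(C,C_0)+2$, and set $\varepsilon=c/(2w)$. If $S\le n^\varepsilon$, then $Se^{-\theta/w}\le n^{-c/(2w)}$, so \eqref{eq:w} holds for large $n$.

By Theorem~\ref{thm:red}, a weak detection algorithm with runtime $n^C$ gives a test for $\Par(w,L,\delta)$ whose advantage does not tend to $0$. Here $L\ge n^{c/2}$, so the runtime of this test is at most $n^C+n^{C_0}\le L^{\kappa w}$. This contradicts the assumption.
\end{proof}

\section{Proofs for the Statistical Threshold}\label{sec:stat}

We use the description of $\PP_n$ in Lemma~\ref{lem:transpose}. In both parts we may condition on a value of $B$ with $|B^2-\theta|\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:stat}(a)]
Let $u,u'$ be independent uniform unit vectors, and put $r=\la u,u'\ra$. By \eqref{eq:f},
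\[
\EE_z\,f_B(\la u,z\ra)f_B(\la u',z\ra)=\cosh(B^2r)-1\le r^2e^{B^2}.
\]
The second moment of the likelihood ratio is therefore at most
\[
\EE\exp\bigl(\rho^2n\,e^{B^2}r^2\bigr)\le\EE\exp(eSNr^2)\le(1-2eS)^{-1/2},
\]
by Lemma~\ref{lem:sphere}. This tends to $1$ when $S\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}(b)]
Let $\mathcal V$ consist of the normalized nonzero points of $n^{-2}\ZZ^N\cap[-1,1]^N$. Then $|\mathcal V|\le(3n^2)^N$, and every unit vector is within distance $1/n$ of $\mathcal V$. For $v\in\mathcal V$, let $K(v)$ count the rows $z$ with $|\la z,v\ra|\ge2\sqrt\theta$. Under $\QQ_n$ this count is binomial with success probability $\pi_0=\Theta(e^{-2\theta}/\sqrt\theta)$.

Under $\PP_n$, condition also on $u$, and choose $v\in\mathcal V$ within distance $1/n$ of $u$. Then $B\la u,v\ra\ge\sqrt\theta-2/\sqrt\theta$. A shifted row is thus counted with probability at least
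\[
\Pr\bigl[\sN(0,1)\ge\sqrt\theta+2/\sqrt\theta\,\bigr]=\Omega(e^{-\theta/2}/\sqrt\theta).
\]
It follows that $K(v)$ is binomial with success probability between $\pi_0+\Delta$ and $\pi_0+\rho$. Here $\Delta=c_1\rho e^{-\theta/2}/\sqrt\theta$ for an absolute constant $c_1>0$. Since $\rho\le n^{-1/2}\le e^{-3\theta}$, we have $\Delta\le\rho\le\pi_0$ for large $n$. Also
\[
\frac{n\Delta^2}{\pi_0}=\Theta\left(\frac{NS}{\sqrt\theta}\right)=\Omega\bigl(N\log^{3/2}n\bigr).
\]

The test declares ``planted'' if $\max_{v\in\mathcal V}K(v)\ge n(\pi_0+\Delta/2)$. Under $\QQ_n$, the Chernoff bound shows that it errs with probability at most $|\mathcal V|\exp(-n\Delta^2/(12\pi_0))=o(1)$. Under $\PP_n$, Chebyshev's inequality shows that it errs with probability at most $8\pi_0/(n\Delta^2)=o(1)$. Its runtime is $|\mathcal V|\,n^{O(1)}$.
\end{proof}

\appendix

\section{Gaussian Estimates}

We record two standard facts used above.

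\begin{lemma}\label{lem:sphere}
Let $r$ be one coordinate of a uniform unit vector in $\RR^D$. For $0\le\lambda<D/2$,
\[
\EE e^{\lambda r^2}\le(1-2\lambda/D)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $G\sim\sN(0,I_D)$ and write $G_1=\|G\|_2\,r$, where $\|G\|_2$ is independent of $r$. Since $\EE\|G\|_2^2=D$, Jensen's inequality gives $\EE e^{\lambda r^2}\le\EE e^{\lambda G_1^2/D}=(1-2\lambda/D)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $\zeta,\zeta'$ be jointly Gaussian vectors in $\RR^D$, each standard, with $\EE\zeta\zeta'^\top=M$. If $F\in L^2(\RR^D)$ is orthogonal to all polynomials of degree at most $1$, then
\[
|\EE F(\zeta)F(\zeta')|\le\|M\|_F^2\,\|F\|^2 .
\]
\end{lemma}

\begin{proof}
Write $M=O_1\,\mathrm{diag}(s_1,\dots,s_D)\,O_2^\top$, with $O_1,O_2$ orthogonal and $0\le s_i\le1$. Expand $F\circ O_1$ and $F\circ O_2$ in the orthonormal Hermite basis, with coefficients $b_{\mathbf d}$ and $b'_{\mathbf d}$. Both sequences have norm $\|F\|$, and both vanish on multi-indices $\mathbf d$ of total degree at most $1$. Then
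\[
\EE F(\zeta)F(\zeta')=\sum_{\mathbf d}b_{\mathbf d}\,b'_{\mathbf d}\prod_is_i^{d_i}.
\]
Every product that occurs is at most $\max_is_i^2\le\|M\|_F^2$. The claim follows from Cauchy--Schwarz.
\end{proof}

\end{document}
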